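\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the geometric construction\\ of the left-curtain coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The left-curtain coupling is a canonical martingale transport between two laws on the line which are in convex order. Hobson and Norgilas (A construction of the left-curtain coupling, Electronic Journal of Probability, 27(147):1--46, 2022) proved that its lower and upper functions can be read off from the convex hulls of a one-parameter family of differences of potentials.

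We give a short, self-contained proof of their theorem. The sets on which these functions touch their hulls are nested, and this yields left-monotonicity. The terminal law is found by differentiating the hull in the parameter, using an envelope argument and the symmetry of the Green function of an interval. The proof applies to arbitrary marginals in convex order. It needs no approximation of measures, no decomposition into irreducible components and no prior results on shadow measures.
\end{abstract}

\section{Introduction}

By a theorem of Strassen~\cite{Strassen}, two integrable laws $\mu$ and $\nu$ on $\R$ are the marginals of a one-step martingale precisely when they are in convex order. Among such martingales, Beiglb\"ock and Juillet~\cite{BJ16} singled out the \emph{left-curtain} coupling, which sends each left tail of $\mu$ to the least dispersed part of $\nu$ able to receive it, its \emph{shadow}. They showed that for atomless $\mu$ the coupling lives on the graphs of two functions. Henry-Labord\`ere and Touzi~\cite{HT} computed these functions from differential equations, under additional assumptions. Hobson and Norgilas~\cite{HN19} proved by approximation that two functions still suffice when $\mu$ has atoms, provided they are indexed by the quantile level $u\in(0,1)$.

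In~\cite{HN22} Hobson and Norgilas made these functions explicit. Let $G$ be a quantile function of $\mu$ and put
\[
\sE_u(k)=\int (k-y)^+\nu(dy)-\int_0^u (k-G(w))^+dw .
\]
Their main theorem~\cite[Theorem 7.9]{HN22} says that the mass at level $u$ stays at $G(u)$ if $\sE_u$ touches its convex hull $\sE^c_u$ there, and otherwise splits between two points of contact, one on each side of $G(u)$. The hard part is to show that the resulting law is $\nu$. In~\cite{HN22} this is done by computing its distribution function. That requires a study of the slope of $\sE^c_u$ at $G(u)$, one-sided continuity results, and a long case analysis relating the lower function to running minima of the slope. The argument is carried out on one irreducible component, a restriction later removed by Bayraktar et al.~\cite{BDN1}.

A second route goes through the theory of shadows, and is the earlier work closest to ours. Beiglb\"ock and Juillet~\cite{BJ21} showed that the derivative in $u$ of the shadow is given by Kellerer's two-point kernel~\cite{Kellerer} onto the support of the unused part of $\nu$. Their proof uses the associativity of shadows and a limiting argument starting from atomic measures. Bayraktar et al.~\cite{BDN2} extended this to supermartingales and linked the kernel to potentials, in order to construct a supermartingale version of the right-curtain coupling. This route builds on the existence, associativity and stability of shadows~\cite{BJ16,Juillet}, and on the formula for their potentials~\cite{BHN}, or on supermartingale versions of these results.

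The aim of this article is \emph{to prove the theorem of Hobson and Norgilas directly from the definition of the convex hull}. The construction is theirs, and the idea that differentiation in $u$ should produce Kellerer's kernel is due to Beiglb\"ock and Juillet. What we add is an elementary way to compute that derivative. The number $\sE^c_u(k)$ is a minimum of two-point averages of $\sE_u$. By the envelope argument familiar from optimisation (see Milgrom and Segal~\cite{MS}), we may differentiate it in $u$ with the minimising two-point law held fixed. In the only non-trivial case, $k$ and $G(u)$ lie between the same consecutive contact points $a<b$, and we find
\[
-\frac{\partial}{\partial u}\sE^c_u(k)=\frac{k-a}{b-a}\,(b-G(u))=\frac{b-G(u)}{b-a}\,(k-a).
\]
The last expression is the potential, at $k$, of the law on $\{a,b\}$ with mean $G(u)$. Since $\sE^c_0$ is the potential of $\nu$ and $\sE^c_1=0$, integration over $u$ shows that these laws add up to $\nu$.

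Section~\ref{sec:prelim} collects elementary facts and Section~\ref{sec:shadow} recalls the definition of the coupling. Section~\ref{sec:geom} introduces the lower and upper functions and proves their monotonicity (Theorem~\ref{thm:mono}). Section~\ref{sec:embed} contains the calculation above and the main result (Theorem~\ref{thm:main}). Two routine proofs are placed in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Potentials and convex order}

The (put) potential of a finite measure $\eta$ on $\R$ is $P_\eta(k)=\int(k-y)^+\eta(dy)$. When finite it is convex and non-decreasing, with right derivative $\eta((-\infty,k])$, so it determines $\eta$. Write $\sM$ for the finite measures with a finite first moment, and $\bar\eta=\int y\,\eta(dy)$. If $\eta\in\sM$, then $P_\eta(k)\to0$ as $k\to-\infty$ and $P_\eta(k)-(\eta(\R)k-\bar\eta)\to0$ as $k\to\infty$.

For $\eta,\theta\in\sM$, the notation $\eta\le\theta$ means that $\theta-\eta$ is a non-negative measure, and $\eta\le_{cx}\theta$ means that $\int f d\eta\le\int f d\theta$ for every convex $f$. We use the textbook fact that $\eta\le_{cx}\theta$ if and only if the two measures have equal masses and equal first moments and $P_\eta\le P_\theta$; see~\cite[Section 3.A]{SS}.

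\subsection{Convex hulls and contact sets}

A \emph{gap} of a closed set $K\subseteq\R$ is a connected component of $\R\setminus K$. Let $f:\R\to[0,\infty)$ be continuous, and let $f^c$ be its greatest convex minorant. The closed set $\{f=f^c\}$ is the \emph{contact set} of $f$. An affine function $L$ \emph{supports} $f$ at $k$ if $L\le f$ on $\R$ and $L(k)=f(k)$. Such an $L$ exists if and only if $k$ is in the contact set. The following standard fact is proved in Appendix~\ref{app:hull}.

\begin{lem}\label{lem:affine}
The function $f^c$ is affine on each gap of the contact set of $f$.
\end{lem}

\subsection{Two-point kernels}

For real $a<x<b$ set
\[
\chi_{a,x,b}=\frac{b-x}{b-a}\,\delta_a+\frac{x-a}{b-a}\,\delta_b,\qquad
\chi_{x,x,x}=\delta_x,\qquad \chi_{-\infty,x,b}=\delta_b .
\]
The first two laws have mean $x$, and the third has mean greater than $x$. Let $K$ be closed and unbounded above. Following Kellerer~\cite{Kellerer}, define $H_K(x,\cdot)=\delta_x$ if $x\in K$, and $H_K(x,\cdot)=\chi_{a,x,b}$ if $x$ lies in the gap $(a,b)$. The next identity is a form of the symmetry of the Green function of $\R\setminus K$.

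\begin{lem}\label{lem:sym}
Suppose that $K\cap(-\infty,x]\neq\emptyset$. Then for every $k\in\R$,
\[
\int (y-x)^+H_K(k,dy)=\int(k-y)^+H_K(x,dy).
\]
\end{lem}

\begin{proof}
If $x$ and $k$ lie in the same gap $(a,b)$, then $a$ is finite and both sides equal $(k-a)(b-x)/(b-a)$.

Otherwise both sides equal $(k-x)^+$. For the left side this is clear if $k\in K$, so let $k$ lie in a gap $(a,b)$ which does not contain $x$. If $a$ is finite, then the integrand is affine on $[a,b]$ and $H_K(k,\cdot)$ has mean $k$. If $a=-\infty$, then $k<b\le x$ and $(b-x)^+=0=(k-x)^+$. The right side is treated in the same way, and there only a bounded gap can occur.
\end{proof}

\section{Shadows and the left-curtain coupling}\label{sec:shadow}

From now on $\mu\le_{cx}\nu$ are probability measures in $\sM$, and $G:(0,1)\to\R$ is any quantile function of $\mu$. Thus $G$ is non-decreasing and integrable, and maps Lebesgue measure to $\mu$. For $u\in[0,1]$ let $\mu_u=\int_0^u\delta_{G(w)}dw$.

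The function $D=P_\nu-P_\mu$ is continuous and non-negative, and tends to zero at $\pm\infty$. We call $(\mu,\nu)$ \emph{irreducible} if $\{D>0\}$ is an interval of full $\mu$-measure. This is the standing assumption in~\cite{HN22}, but we do not impose it.

\begin{defn}[\cite{BJ16}]\label{def:shadow}
The shadow $S^\nu(\eta)$ of $\eta\le\mu$ is the least element, for the order $\le_{cx}$, of the set $\{\theta\in\sM:\eta\le_{cx}\theta\le\nu\}$.
\end{defn}

The \emph{left-curtain coupling} is the martingale coupling of $\mu$ and $\nu$ which sends $\mu|_{(-\infty,x]}$ to its shadow for every $x$. The \emph{lifted left-curtain coupling}~\cite{BJ21} is the law of a triple $(U,X,Y)$ in which $U$ is uniform on $(0,1)$, $X=G(U)=\E[Y\mid U]$, and
\begin{equation}\label{eq:lifted}
\Prob(U\le u,\ Y\in\cdot\,)=S^\nu(\mu_u),\qquad u\in[0,1].
\end{equation}
Each description prescribes a joint distribution function, so at most one law satisfies it. We do not assume that these couplings, or the shadows in \eqref{eq:lifted}, exist: this will come out of the proof.

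\begin{defn}[\cite{HN22}]\label{def:lm}
A pair $(f,h)$ of functions on $(0,1)$ is left-monotone with respect to $G$ if $f\le G\le h$, the function $h$ is non-decreasing, and $f(v)\notin(f(u),h(u))$ whenever $u<v$.
\end{defn}

\section{The geometric construction}\label{sec:geom}

For $u\in[0,1]$ let $\sE_u=P_\nu-P_{\mu_u}$, and let $K_u$ be the contact set of $\sE_u$. Then $\sE_0=P_\nu$, $\sE_1=D$, and
\begin{equation}\label{eq:diff}
\sE_u(k)-\sE_v(k)=\int_u^v(k-G(w))^+dw,\qquad 0\le u\le v\le 1 .
\end{equation}
As a function of $k$, this difference is non-negative, non-decreasing and convex. For $0<u<1$ we have $\sE_u=D$ on $(-\infty,G(u)]$, while $\sE_u$ is convex on $[G(u),\infty)$ because $P_{\mu_u}$ is affine there. Since $P_{\mu-\mu_u}$ is convex and $D\geq0$,
\begin{equation}\label{eq:sandwich}
P_{\mu-\mu_u}\le\sE^c_u\le\sE_u=P_{\mu-\mu_u}+D .
\end{equation}
In particular the convex function $\sE^c_u$ tends to zero at $-\infty$, and so is non-decreasing.

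\begin{lem}\label{lem:K}
Let $0<u<1$.
\begin{enumerate}
\item[(i)] If $u\le v\le 1$, then $K_v\subseteq K_u$.
\item[(ii)] The set $K_u$ is unbounded above.
\item[(iii)] If $(-\infty,b)$ is a gap of $K_u$, then $\sE^c_u=0$ on $(-\infty,b]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $k\in K_v$. Take a line supporting $\sE_v$ at $k$, and a line supporting the convex function $\sE_u-\sE_v$ at $k$. Their sum supports $\sE_u$ at $k$.

(ii) Suppose that $(a,\infty)$ is a gap, where $a\ge-\infty$. By Lemma~\ref{lem:affine} and \eqref{eq:sandwich}, $\sE^c_u-P_{\mu-\mu_u}$ is concave and non-negative on $(a,\infty)$, hence non-decreasing there. It tends to zero at $\infty$, so it vanishes on $(a,\infty)$. Thus $P_{\mu-\mu_u}$ is affine on $(a,\infty)$, and $\mu-\mu_u$ has no mass there. As $\mu-\mu_u$ is a non-zero measure on $[G(u),\infty)$, we get $a\ge G(u)$. But then $\sE_u-\sE^c_u$ is convex and non-negative on $[a,\infty)$, vanishes at $a$ and tends to zero at $\infty$. It therefore vanishes on the gap, a contradiction.

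(iii) An affine function which tends to zero at $-\infty$ is zero.
\end{proof}

We now recall the functions of Hobson and Norgilas~\cite{HN22}. For $0<u<1$ let
\begin{equation}\label{eq:QS}
Q(u)=\sup\big(K_u\cap(-\infty,G(u)]\big),\qquad S(u)=\min\big(K_u\cap[G(u),\infty)\big),
\end{equation}
where $\sup\emptyset=-\infty$. By Lemma~\ref{lem:K}(ii), $S(u)$ is finite. Either $Q(u)=G(u)=S(u)$, or $(Q(u),S(u))$ is the gap of $K_u$ containing $G(u)$. Let $\phi(u)$ be the left derivative of $\sE^c_u$ at $G(u)$, and let $L_u$ be the line of slope $\phi(u)$ which supports $\sE^c_u$ at $G(u)$. Set
\begin{equation}\label{eq:RT}
R(u)=\inf\{k\le G(u):D(k)=L_u(k)\},\qquad
T(u)=\begin{cases}G(u)&\text{if }S(u)=G(u),\\ R(u)&\text{if }S(u)>G(u).\end{cases}
\end{equation}
The set in \eqref{eq:RT} is a closed subset of $K_u$, and by Lemma~\ref{lem:affine} it contains $Q(u)$ when $Q(u)$ is finite. So it is empty exactly when $Q(u)=-\infty$, and in that case we define $R(u)=-\infty$. Then $R\le T\le Q\le G\le S$, and $L_u$ supports $\sE_u$ at each of $R(u)$, $Q(u)$, $S(u)$ that is finite. By convexity (or by Lemma~\ref{lem:affine} if $Q(u)=-\infty$),
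\begin{equation}\label{eq:flat}
\sE^c_u=L_u\quad\text{on }(R(u),S(u)).
\end{equation}
The next lemma, proved in Appendix~\ref{app:finite}, shows that infinite values are harmless.

\begin{lem}\label{lem:finite}
If $G(u+)=G(u)$, then $T(u)$ and $Q(u)$ are finite. If $(\mu,\nu)$ is irreducible, then $R$, $T$ and $Q$ are finite everywhere.
\end{lem}

\begin{thm}\label{thm:mono}
The pairs $(R,S)$ and $(T,S)$ are left-monotone with respect to $G$. The functions $Q$, $S$ and $T$ are Borel, and $T=Q$ outside a countable set.
\end{thm}

\begin{proof}
Let $u<v$. By Lemma~\ref{lem:K}(i), $S(v)\in K_u\cap[G(u),\infty)$, so $S(u)\le S(v)$. The rest follows from one observation:
\begin{equation}\label{eq:obs}
\text{if $L_v$ supports $\sE_v$ at some $k\in(R(u),S(u))$, then $k<G(u)$ and $L_v=L_u$.}
\end{equation}
Indeed, $k\in K_v\subseteq K_u$ and $k<S(u)$, so $k<G(u)$ and $\sE_u(k)=\sE_v(k)$. As $\sE_v\le\sE_u$, the line $L_v$ supports $\sE_u$, and hence $\sE^c_u$, at $k$. By \eqref{eq:flat} the only such line is $L_u$.

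Suppose that $R(v)\in(R(u),S(u))$. By \eqref{eq:obs}, $R(v)<G(u)$ and $L_v=L_u$, and then \eqref{eq:RT} gives $R(v)=R(u)$, a contradiction. So $(R,S)$ is left-monotone. The same follows for $(T,S)$: if $S(u)=G(u)$ then $(T(u),S(u))$ is empty, if $S(v)=G(v)$ then $T(v)=S(v)\ge S(u)$, and otherwise $T=R$ at both $u$ and $v$.

For rational $q$ let $J_q=\{u:G(u)<q<S(u)\}$. This is an interval, since $G$ and $S$ are monotone. We claim that
\begin{equation}\label{eq:chain}
R(v)\le Q(v)\le R(u)\le Q(u)\qquad\text{for }u<v\text{ in }J_q .
\end{equation}
Only the middle inequality needs proof. If it fails, then $R(u)<Q(v)<q<S(u)$, so $L_v=L_u$ by \eqref{eq:obs}, and $\sE_v(S(u))\ge L_u(S(u))=\sE_u(S(u))$. This contradicts \eqref{eq:diff}, because $G<q<S(u)$ on $[u,v]$.

By \eqref{eq:chain}, the functions $Q$ and $T=R$ are non-increasing on $J_q$, and the open intervals $(T(u),Q(u))$, $u\in J_q$, are pairwise disjoint. Only countably many of them can be non-empty. Outside $\bigcup_qJ_q$ we have $T=Q=G$, which completes the proof.
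\end{proof}

\section{The construction yields the left-curtain coupling}\label{sec:embed}

For $0<u<1$ let
\[
\kappa_u=H_{K_u}(G(u),\cdot)=\chi_{Q(u),G(u),S(u)},
\]
which is a Borel kernel by Theorem~\ref{thm:mono}. For $u\in[0,1]$ let $\nu_u=\int_0^u\kappa_w\,dw$.

\begin{prop}\label{prop:key}
For every $u\in[0,1]$ we have $P_{\nu_u}=P_\nu-\sE^c_u$. Moreover, $\nu_1=\nu$.
\end{prop}

\begin{proof}
Fix $k\in\R$. Write $c(u)=\sE^c_u(k)$ and, for $0<u<1$, $\rho_u=H_{K_u}(k,\cdot)$. Then
\begin{equation}\label{eq:env}
c(v)\le\int\sE_v\,d\rho_u\quad\text{for all }v\in[0,1],\quad\text{with equality if }v=u .
\end{equation}
The inequality is Jensen's, since $\sE^c_v$ is a non-decreasing convex minorant of $\sE_v$ and $\rho_u$ has mean at least $k$. Equality holds for $v=u$ because $\rho_u$ is carried by $K_u$, and $\sE^c_u$ is affine on each gap and constant on an unbounded one (Lemmas~\ref{lem:affine} and~\ref{lem:K}).

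\emph{Step 1: $c$ is absolutely continuous on $[0,t]$ for each $t\in(0,1)$.} Choose $z\in K_t$ with $z\ge k$, and let $0\le u<v\le t$. Then $z\in K_v$, so $\rho_v$ is carried by $(-\infty,z]$. By \eqref{eq:env} and \eqref{eq:diff},
\[
0\le c(u)-c(v)\le\int(\sE_u-\sE_v)\,d\rho_v\le\int_u^v(z-G(w))^+dw .
\]
This suffices, as $G$ is integrable.

\emph{Step 2: the derivative of $c$.} For almost every $u\in(0,1)$, $c$ is differentiable at $u$ and $G$ is continuous at $u$. Fix such a $u$. By \eqref{eq:diff}, for each $y$ the map $v\mapsto\sE_v(y)$ has derivative $-(y-G(u))^+$ at $u$. Since $\rho_u$ is carried by at most two points, $v\mapsto\int\sE_v\,d\rho_u-c(v)$ is differentiable at $u$, and by \eqref{eq:env} it has a minimum there. Hence
\[
-c'(u)=\int(y-G(u))^+\rho_u(dy)=\int(k-y)^+\kappa_u(dy).
\]
The second equality is Lemma~\ref{lem:sym}, which applies because $Q(u)$ is finite by Lemma~\ref{lem:finite}.

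\emph{Step 3: integration.} Since $c(0)=P_\nu(k)$, Steps 1 and 2 give $P_\nu(k)-c(u)=P_{\nu_u}(k)$ for all $u<1$. As $u\uparrow1$, $P_{\nu_u}$ increases to $P_{\nu_1}$, and $\sE^c_u$ decreases to a convex function lying between $0$ and $D$. Any such function, including $\sE_1^c$, is zero, because $D$ tends to zero at $\pm\infty$. Thus $P_{\nu_1}=P_\nu=P_\nu-\sE^c_1$, and $\nu_1=\nu$.
\end{proof}

Let $U$ and $V$ be the coordinates on $(0,1)^2$, equipped with Lebesgue measure on its Borel sets. Put $X=G(U)$. Put $Y=G(U)$ if $T(U)=S(U)$, and otherwise
\begin{equation}\label{eq:Y}
Y=\begin{cases}T(U)&\text{if }V\le\dfrac{S(U)-G(U)}{S(U)-T(U)},\\[2mm] S(U)&\text{if not.}\end{cases}
\end{equation}
The ratio is read as zero if $T(U)=-\infty$, so $Y$ is always finite.

\begin{thm}[Hobson and Norgilas~\cite{HN22}]\label{thm:main}
Let $\mu\le_{cx}\nu$ be probability measures in $\sM$, let $G$ be any quantile function of $\mu$, and let $S$ and $T$ be given by \eqref{eq:QS} and \eqref{eq:RT}.
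\begin{enumerate}
\item[(i)] The pair $(T,S)$ is Borel and left-monotone with respect to $G$. The function $S$ is finite. The function $T$ is finite outside a countable set, and is finite everywhere if $(\mu,\nu)$ is irreducible or $G$ is right-continuous.
\item[(ii)] We have $X\sim\mu$ and $Y\sim\nu$, and $(\bar\mu,X,Y)$ is a martingale for the filtration formed by the trivial $\sigma$-field, $\sigma(U)$ and $\sigma(U,V)$.
\item[(iii)] The law of $(U,X,Y)$ is the lifted left-curtain coupling, and the law of $(X,Y)$ is the left-curtain coupling.
\end{enumerate}
\end{thm}

\begin{proof}
(i) This is contained in Lemma~\ref{lem:K}(ii), Lemma~\ref{lem:finite} and Theorem~\ref{thm:mono}.

(ii) Clearly $X\sim\mu$. Given $U=u$, the law of $Y$ is $\chi_{T(u),G(u),S(u)}$. For all but countably many $u$, this law equals $\kappa_u$ (Theorem~\ref{thm:mono}) and has mean $G(u)$ (Lemma~\ref{lem:finite}). Hence $\Prob(U\le u,\,Y\in\cdot\,)=\nu_u$, and Proposition~\ref{prop:key} gives $Y\sim\nu$. In particular $Y$ is integrable, and $\E[Y\mid U]=X$.

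(iii) We have $\nu_u\le\nu_1=\nu$, and $\mu_u\le_{cx}\nu_u$ by Jensen's inequality. For minimality we argue as in Beiglb\"ock et al.~\cite{BHN}. If $\mu_u\le_{cx}\theta\le\nu$, then $P_\nu-P_\theta=P_{\nu-\theta}$ is a convex minorant of $\sE_u$. Therefore
\[
P_\theta\ge P_\nu-\sE^c_u=P_{\nu_u}.
\]
Both $\theta$ and $\nu_u$ have the mass and first moment of $\mu_u$, so $\nu_u\le_{cx}\theta$. Thus $\nu_u=S^\nu(\mu_u)$, which is \eqref{eq:lifted}. Finally, for $x\in\R$ take $u=\mu((-\infty,x])$. Then $\{X\le x\}=\{U\le u\}$ almost surely and $\mu_u=\mu|_{(-\infty,x]}$, so the law of $(X,Y)$ sends $\mu|_{(-\infty,x]}$ to its shadow.
\end{proof}

\begin{rem}
The formula for $\phi'$ on which the proof in~\cite{HN22} is built is now a consequence of Proposition~\ref{prop:key}. For $u\in J_q$ the slope of $\sE^c_u$ at $q$ is $\phi(u)$, so
\[
\phi(u)=\nu((-\infty,q])-\int_0^u\kappa_w((-\infty,q])\,dw .
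\]
Hence $\phi'=-(S-G)/(S-R)$ almost everywhere on $\{G<S\}=\bigcup_qJ_q$.
\end{rem}

\appendix
\section{Deferred proofs}

\subsection{Convex hulls}\label{app:hull}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
Let $k$ lie in a gap, and choose $m$ with $f^c(k)<m<f(k)$. By continuity, $f^c<m<f$ on some interval $I=[k-\epsilon,k+\epsilon]$ with $\epsilon>0$. Replacing $f^c$ on $I$ by its chord gives a convex function lying between $f^c$ and $f$. By maximality, $f^c$ equals this chord on $I$. So $f^c$ is locally affine on the gap, and hence affine there.
\end{proof}

\subsection{Finiteness of the lower functions}\label{app:finite}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Since $R\le T\le Q\le G$, we need only consider $u$ with $R(u)=-\infty$. For such $u$ we have $L_u=0$. This follows from Lemma~\ref{lem:K}(iii) if $Q(u)=-\infty$; otherwise $L_u$ agrees with $D$ along a sequence tending to $-\infty$, and $D$ tends to zero along that sequence. Therefore
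\[
0=L_u(S(u))=\sE_u(S(u))=D(S(u))+\int_u^1(S(u)-G(w))^+dw ,
\]
so that $D(S(u))=0$ and $G(u)\le S(u)\le G(u+)$.

If $G(u+)=G(u)$, this gives $S(u)=G(u)$, and so $T(u)=Q(u)=G(u)$. If $(\mu,\nu)$ is irreducible, then the interval $\{D>0\}$ contains $G(w)$ for almost every $w$, and hence contains $[G(u),G(u+)]$. This contradicts $D(S(u))=0$, so no such $u$ exists.
\end{proof}

\end{document}
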